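\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Results for the Longest Segments in Random Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the length $L$ of the longest segment with displacement $Q$ in an $N$-step random walk, and determine its large $N$ distribution exactly for all $Q/\sqrt N$ and all $\ell\equiv L/N>1/2$. For the longest loop ($Q=0$), the density diverges as $A/\sqrt{\pi(1-\ell)}$ with $A=e^{2G/\pi}/\sqrt\pi$, where $G$ is Catalan's constant. We prove that this density is differentiable at $\ell=1/2$, where a jump in slope had been reported, and that its second derivative diverges logarithmically as this point is approached from above. We also prove that the essential singularity at $\ell=0$ has the form $\ell^{-2}e^{-B/\ell}$.
\end{abstract}
\maketitle

A randomly charged polymer can lower its energy by folding its neutral stretches into globules. This led Kantor and Erta\c s \cite{KE} to ask for the size of the {\it longest} stretch of prescribed charge in a random sequence (RS). In terms of a random walk, a neutral stretch is a loop. From Monte Carlo (MC) data, exact enumeration and an integral relation, they concluded that the density of the longest loop has three singularities: a square-root divergence when the loop fills the walk, a discontinuous derivative when it fills half of it, and an essential singularity for short loops. Subsequent work connected the first of these to a ``staircase problem'' for two walkers \cite{EK96} and bounded its amplitude \cite{WK}. For the last, it gave exponential bounds and accurate numerical data \cite{EK97}. Related results for Brownian motion concern loops of one prescribed duration \cite{Shepp} and the set of all loop durations \cite{EPT}. As far as we know, the density itself has not been found on any interval. Here we calculate it, for every charge, for segments longer than half of the RS, and we settle the nature of the three singularities.

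Let the RS consist of $N$ independent, equiprobable charges $\pm1$, and let $P_N(L,Q)$ be the probability that its longest segment of total charge $Q$ has length $L$. Any two segments of length at least $\ell N$ can be transformed into each other by adding or removing one end charge at a time, without going below that length. Their charges therefore fill an interval of integers, and $L\ge\ell N$ exactly when this interval contains $Q$. Let $W(t)$ be a standard Brownian motion, and let $V_+$ and $V_-$ be the maximum and the minimum of $W(t)-W(s)$ over $s,t\in[0,1]$ with $t-s\ge\ell$. These variables have no atoms, since for a given bridge $W(t)-tW(1)$ they increase strictly with $W(1)$. For $N\to\infty$ and $Q/\sqrt N\to q$, Donsker's theorem thus gives
\begin{equation}\label{H}
\sum_{L\ge\ell N}P_N(L,Q)\longrightarrow H(\ell,q)\equiv{\rm Prob}(V_-\le q\le V_+),
\end{equation}
and $H$ is continuous in $\ell$. We study the {\it probability density} $p(\ell,q)=-\partial H/\partial\ell$ of this limit. Its existence, in the cases we treat, is part of the derivation. (For $\ell<\frac12$ either one-sided derivative may be used.)

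We shall establish the following properties.

(a) For $\frac12<\ell<1$, with $g=\sqrt{3-1/\ell}$,
\begin{equation}\label{main}
p(\ell,0)=\frac{1}{\pi\sqrt{\ell(1-\ell)}}\;\frac{(1+g)^2}{3+2g}\left(\frac4\ell-3\right)^{1/4}e^{J(\ell)},
\end{equation}
where
\begin{equation}\label{J}
J(\ell)=\frac1{2\pi}\int_0^{\pi/2}d\chi\,\ln\left|\frac{z+1}{z-1}\right|,\qquad z=\sqrt{(2\ell-1)^2+\ell^2\tan^2\chi}\,.
\end{equation}
The first factor in Eq.~(\ref{main}) is the arcsine law, which describes loops starting at the beginning of the RS. For arbitrary $q$, in the same range of $\ell$, the density is the convergent series
\begin{equation}\label{allq}
p(\ell,q)=\sum_{n=0}^\infty\frac{(2q^2)^n}{(2n)!}\,\frac{d^n}{d\ell^n}\Big[(1-\ell)^n\,p(\ell,0)\Big].
\end{equation}
For $\ell\to1$ we have $p(\ell,0)\sim A/\sqrt{\pi(1-\ell)}$, with
\begin{equation}\label{A}
A=\frac{e^{2G/\pi}}{\sqrt\pi}=1.01081\ldots,\qquad G=\sum_{n=0}^\infty\frac{(-1)^n}{(2n+1)^2}.
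\end{equation}
This agrees with the enumeration estimate $1.011\pm0.001$ \cite{KE}. The analytical bounds of Ref.~\cite{WK} were $0.80<A<1.13$.

(b) The slope of $p(\ell,0)$ does {\it not} jump at $\ell=\frac12$. For every $\nu<\frac32$, and for $\Delta\to0$ from either side,
\begin{equation}\label{nokink}
p(\tfrac12+\Delta,0)=p_0+p_1\Delta+O(|\Delta|^{\nu}),
\end{equation}
with
\begin{equation}\label{p01}
p_0=\frac{8}{5^{3/4}\pi}\exp\left[\frac1\pi\int_0^{1/2}d\mu\,\frac{\ln(1/\mu)}{1+\mu^2}\right]\approx0.985,\qquad
p_1=\frac25\left(1+\frac{2\ln2}{\pi}\right)p_0\approx0.568.
\end{equation}
The point is nevertheless singular:
\begin{equation}\label{log}
\partial_\ell^2\,p(\tfrac12+\Delta,0)=\frac{8p_0}{\pi}\ln\frac1\Delta+O(1),\qquad\Delta\to0^+.
\end{equation}
This corrects the discontinuity reported in Refs.~\cite{KE,EK96,EK97}; Ref.~\cite{EK96} did caution that the data could not decide the matter. The MC value $p_0=1.004\pm0.006$ \cite{KE} lies $0.02$ above ours. It was obtained at $N=1000$, where $N^{-1/2}\approx0.03$, so a finite-size correction could account for the difference, but we do not derive that correction.

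(c) There are positive constants $B$, $C$ and $\sigma$ such that, for $\ell\to0$,
\begin{equation}\label{ess}
p(\ell,0)=\frac{BC}{\ell^2}\,e^{-B/\ell}\left[1+O(e^{-\sigma/\ell})\right].
\end{equation}
The leading form was proposed in Ref.~\cite{KE} and supported numerically in Ref.~\cite{EK97}, where $B=1.73\pm0.02$ and $C=4.57\pm0.01$ were found. The upper and lower bounds proved there have different exponential rates, and leave the power of $\ell$ open.

We begin with (a). For $\ell>\frac12$, every segment of length at least $\ell$ contains the interval $[1-\ell,\ell]$. This is the observation behind the integral relation of Ref.~\cite{KE}. Splitting $W$ at the ends of this interval, we find that $V_+$ is distributed as $\sqrt{1-\ell}\,(\xi+Z_1)$. Here $\xi$ is an independent centred Gaussian variable of variance
\begin{equation}\label{x}
x=\frac{2\ell-1}{1-\ell},
\end{equation}
and
\begin{equation}
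Z_t=\max_{0\le s\le s'\le t}\,(X_t-X_s+Y_{s'}),
\end{equation}
where $X$ and $Y$ are independent standard Brownian motions. By symmetry, $H={\rm Prob}(V_+>q)+{\rm Prob}(V_+>-q)-1$, and Fourier inversion gives
\begin{equation}\label{four}
H(\ell,q)=\frac2\pi\int_0^\infty\frac{dk}{k}\,\cos\!\left(\frac{kq}{\sqrt{1-\ell}}\right)e^{-xk^2/2}\,\langle\sin kZ_1\rangle .
\end{equation}
We have $|\langle\sin kZ_1\rangle|\le k\langle|Z_1|\rangle$, and the power series of the cosine is dominated by a hyperbolic cosine. The series may therefore be integrated term by term, and it converges uniformly in a complex neighbourhood of any $\ell\in(\frac12,1)$. In particular, $H$ is analytic in $\ell$ there. Put $y=1-\ell$ and $w=k^2/2$, so that $x=1/y-2$ and $p=\partial_yH$. The elementary identity
\[
(w/y)^n e^{-w/y}=\partial_y^{\,n-1}\big[y^n\,\partial_ye^{-w/y}\big],\qquad n\ge1,
\]
shows that the $n$th term of the series is $(-2q^2)^n\,\partial_y^{\,n-1}[y^np(\ell,0)]/(2n)!$. One more derivative yields Eq.~(\ref{allq}).

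It remains to treat $q=0$. We introduce
\begin{equation}
\kappa=x^{-1/2},\qquad K=i\kappa,\qquad c=\sqrt{1+\kappa^2},\qquad d=\sqrt{2+\kappa^2},
\end{equation}
and note that
\begin{equation}\label{ratios}
1+2\kappa^2=\frac1{2\ell-1},\qquad(\kappa^2,\,c^2,\,d^2)=\frac{(1-\ell,\ \ell,\ 3\ell-1)}{2\ell-1}.
\end{equation}
We differentiate Eq.~(\ref{four}), substitute $k=\kappa\sqrt t$, and use the fact that $Z_t$ is distributed as $\sqrt t\,Z_1$. The result is
\begin{equation}\label{pm}
p(\ell,0)=\frac{\kappa^2}{\pi(1-\ell)^2}\,{\rm Im}\,m,\qquad m\equiv\frac12\int_0^\infty dt\,e^{-t/2}\big\langle e^{KZ_t}\big\rangle .
\end{equation}
The density is thus itself a Fourier--Laplace transform of $Z_t$, and no inversion will be needed.

To calculate $m$, write $Z_t=X_t+M_t$, where
\[
I_t=\max_{s\le t}(-X_s),\qquad M_t=\max_{s\le t}(Y_s+I_s).
\]
The gaps $a_t=X_t+I_t$ and $b_t=M_t-Y_t-I_t$ are nonnegative. Moreover, $I$ grows only when $a=0$, and $M$ grows only when $b=0$. The pair $(a,b)$ is a reflected Brownian motion in a quadrant, of the kind that describes queues in tandem \cite{Har}. We use the kernel method developed for such processes \cite{FR,Fra,BM}, while keeping track of the additional variable $Z_t$. For ${\rm Re}\,u\ge0$ and ${\rm Re}\,v\ge0$, let
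\begin{align}
E_t&=\exp\big[KZ_t-(u+K)a_t-vb_t-t/2\big]\nonumber\\
&=\exp\big[-uX_t+vY_t+(v-u-K)I_t+(K-v)M_t-t/2\big].
\end{align}
The first form shows that $|E_t|\le e^{-t/2}$. Applying It\^o's formula to the second form on $0\le t<\infty$, and averaging, we obtain
\begin{equation}\label{kernel}
(u^2+v^2-1)F(u,v)+(v-u-K)F_1(v)+(K-v)F_2(u)=-1,
\end{equation}
where $F=\frac12\langle\int E_t\,dt\rangle$, $F_1=\langle\int E_t\,dI_t\rangle$ and $F_2=\langle\int E_t\,dM_t\rangle$. The function $F_1$ does not depend on $u$, because $a=0$ on the support of $dI$. Likewise $F_2$ does not depend on $v$. Since $\langle I_t\rangle$ and $\langle M_t\rangle$ are proportional to $\sqrt t$, both functions are bounded and continuous in the closed right half-plane, and analytic in its interior.

Now define $\Psi(v)=1+(v+K)F_1(v)$, so that
\begin{equation}\label{norm}
\Psi(-K)=1,\qquad\Psi(v)=O(1+|v|).
\end{equation}
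On the curve $u^2+v^2=1$, multiplication of Eq.~(\ref{kernel}) by $v+K$ gives
\begin{equation}\label{curve}
(v-u-K)\Psi(v)=(c^2-u^2)F_2(u)-u-2K.
\end{equation}
The quantity we want is $m=F(-K,0)$. Equation (\ref{kernel}) at $(u,v)=(-K,0)$ reads $c^2m=1+KF_2(-K)$, while Eq.~(\ref{curve}) at $(u,v)=(-K,c)$ reads $c\Psi(c)=(1+2\kappa^2)F_2(-K)-K$. Eliminating $F_2(-K)$, and using Eqs.~(\ref{ratios}) and (\ref{pm}), we find
\begin{equation}\label{pPsi}
m=\frac{1+i\kappa\Psi(c)/c}{1+2\kappa^2},\qquad p(\ell,0)=\frac{{\rm Re}\,\Psi(c)}{\pi\sqrt{\ell(1-\ell)}}.
\end{equation}

The function $\Psi$ is fixed by a boundary condition. For real $\omega$, take $u=\sqrt{1+\omega^2}$ and $v=\pm i\omega$ in Eq.~(\ref{curve}). The right side is the same for both signs, so
\begin{equation}\label{bc}
\Psi(i\omega)=\frac{u+K+i\omega}{u+K-i\omega}\,\Psi(-i\omega).
\end{equation}
Using principal branches, let
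\begin{equation}
\chi(\omega)=\arctan\frac{2\omega\sqrt{1+\omega^2}}{c^2},\qquad D(v)=\frac{(2v+d+K)^{1/2}}{(2v+d-K)^{1/2}}.
\end{equation}
The ratio in Eq.~(\ref{bc}) equals $e^{i\chi(\omega)}D(i\omega)/D(-i\omega)$. Indeed, both expressions are continuous and nonzero, both equal 1 at $\omega=0$, and both have the square
\[
\frac{(u+i\omega)^2-K^2}{(u-i\omega)^2-K^2}\cdot\frac{u^2-(K+i\omega)^2}{u^2-(K-i\omega)^2}
=\frac{c^2+2iu\omega}{c^2-2iu\omega}\cdot\frac{c^2+2\omega^2-2iK\omega}{c^2+2\omega^2+2iK\omega}.
\]
The phase $\chi$ is produced by the function
\begin{equation}
h(v)=\frac1{2\pi}\int_0^\infty d\omega\,\chi'(\omega)\big[\ln(v+i\omega)+\ln(v-i\omega)\big].
\end{equation}
Since $\chi'$ is positive, bounded and $O(\omega^{-3})$, $h$ is analytic in the right half-plane and continuous up to its boundary, and its real part is bounded below. On the boundary, ${\rm Re}\,h(i\omega)$ is even in $\omega$, and ${\rm Im}\,h(i\omega)=\chi(\omega)/2$. It follows that $\Psi e^{-h}/D$ takes equal values at $\pm i\omega$. By Morera's theorem it extends to an even entire function. Both $e^{-h}$ and $1/D$ are bounded, so by Eq.~(\ref{norm}) this function grows at most linearly. Being even, it is constant. The normalization $\Psi(-K)=1$ now gives
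\begin{equation}\label{Psic}
\Psi(c)=\frac{D(c)}{D(-K)}\,e^{h(c)-h(-K)}.
\end{equation}

The factors in Eq.~(\ref{Psic}) are
\begin{gather}
D(c)=e^{i\theta},\qquad\theta=\arg(2c+d+i\kappa),\qquad\frac1{D(-K)}=\frac{(d-3i\kappa)^{1/2}}{(d-i\kappa)^{1/2}},\nonumber\\
h(c)-h(-K)=\frac1{2\pi}\int_0^\infty d\omega\,\chi'(\omega)\ln\left|\frac{\omega^2+c^2}{\omega^2-\kappa^2}\right|+\frac i2\arctan\frac{2\kappa}c .
\end{gather}
With $z=(1+2\omega^2)/(1+2\kappa^2)$, the fraction under the logarithm is $(z+1)/(z-1)$. Since $(1+2\omega^2)^2=1+c^4\tan^2\chi$, this $z$ is the one in Eq.~(\ref{J}), and the real part of $h(c)-h(-K)$ is $J(\ell)$. By Eq.~(\ref{ratios}), then, $|\Psi(c)|=(4/\ell-3)^{1/4}e^{J}$. To find the phase we use $\kappa^2=2c^2-d^2$, which gives
\[
(c+2i\kappa)(d+i\kappa)(d-3i\kappa)=2(3c-2d)\big[(c+d)^2+i\kappa(2c+d)\big]=(3c-2d)(2c+d+i\kappa)^2 .
\]
As $3c>2d$, the arguments of the three factors on the left add up to $2\theta$. Hence $\arg\Psi(c)=2\theta$, and
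\[
\cos2\theta=\frac{(c+d)^2}{c(3c+2d)}=\frac{(1+g)^2}{3+2g}.
\]
Substitution in Eq.~(\ref{pPsi}) proves Eq.~(\ref{main}). At $\ell=1$ we have $\cos2\theta=1$ and $z=1/\cos\chi$, so that $J(1)=\pi^{-1}\int_0^{\pi/2}d\chi\,\ln\cot(\chi/2)=2G/\pi$. This proves Eq.~(\ref{A}) and completes (a).

We turn to (b), and first approach $\ell=\frac12$ from above. Put $\epsilon=2\ell-1$, $\beta=\sqrt{\ell^2-\epsilon^2}$ and $\gamma=\sqrt{1-\epsilon^2}$. Integration by parts turns Eq.~(\ref{J}) into a principal value integral,
\[
J=\frac1\pi\,{\rm P}\!\!\int_\epsilon^\infty\frac{dz}{z^2-1}\arctan\frac{\sqrt{z^2-\epsilon^2}}{\ell},\qquad
\frac{dJ}{d\ell}=-\frac1\pi\,{\rm P}\!\!\int_\epsilon^\infty\frac{(z^2+\epsilon)\,dz}{(z^2-1)(z^2+\beta^2)\sqrt{z^2-\epsilon^2}}.
\]
The last integral is elementary in the variable $\sqrt{z^2-\epsilon^2}/z$, and gives
\begin{equation}\label{Jprime}
\frac{dJ}{d\ell}=\frac1{\pi(4-3\ell)}\left[\frac2\gamma\ln\frac{1+\gamma}\epsilon+\frac{3\ell-2}{\ell\beta}\ln\frac{\ell+\beta}\epsilon\right].
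\end{equation}
This has the form $f_0(\ell)+f_1(\ell)\ln(1/\epsilon)$, with $f_0$ and $f_1$ analytic at $\frac12$. There $f_0=4\ln2/(5\pi)$, $f_1=0$ and $f_1'=8/\pi$. The factor multiplying $e^J$ in Eq.~(\ref{main}) is also analytic at $\frac12$, with value $8/(5^{3/4}\pi)$ and logarithmic derivative $2/5$. To obtain $J(\frac12)$, replace $z$ by $\mu\tan\chi$ in Eq.~(\ref{J}). The resulting function of $\mu$ vanishes at 0, equals $J(\frac12)$ at $\mu=\frac12$, and has derivative $\ln(1/\mu)/[\pi(1+\mu^2)]$, by the same integration by parts. These facts give Eqs.~(\ref{p01}) and (\ref{log}), together with
\begin{equation}\label{right}
p(\tfrac12+\Delta,0)=p_0+p_1\Delta+O\big(\Delta^2\ln(1/\Delta)\big),\qquad\Delta\to0^+.
\end{equation}

Below $\ell=\frac12$ the long segments have no common part, and a different argument is required. Call a path {\it ascending} if $W(t)>W(s)$ whenever $t-s\ge1$, and let $U(T)$ be the probability that a Brownian path of duration $T$ is ascending. By symmetry and scaling,
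\begin{equation}\label{U}
1-H(\ell,0)=2\,{\rm Prob}(V_->0)=2U(1/\ell).
\end{equation}
It is enough to check the inequalities with $1\le t-s\le2$, since any longer segment can be cut into such pieces. Thus, for $T\ge2$ and $\tau>0$, a path is ascending on $[0,T+2\tau]$ if and only if it is ascending on both $[0,T+\tau]$ and $[\tau,T+2\tau]$. Each of these two events implies that it is ascending on $[\tau,T+\tau]$. The probability of their union therefore satisfies
\begin{equation}
2U(T+\tau)-U(T+2\tau)\le U(T).
\end{equation}
Being continuous, $U$ is {\it convex} for $T\ge2$. Consequently $H(\ell,0)$ is absolutely continuous for $\ell\le\frac12$, with $p(\ell,0)=-2U'(1/\ell)/\ell^2$. Moreover, both one-sided derivatives obey
\begin{equation}\label{trap}
\frac{U(T)-U(T-\delta)}{\delta}\le U'(T)\le\frac{U(T+\delta)-U(T)}{\delta},\qquad0<\delta\le T-2 .
\end{equation}

We now show that the expansion of $U$ on one side of $T=2$ carries over to the other. We use the variable $x$ of Eq.~(\ref{x}), allowing both signs, and rescale time so that the path has duration $2+x$. The event $V_->0$ becomes
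\[
\mathcal E:\qquad W(t)>W(s)\quad\text{whenever}\quad t-s\ge1+x .
\]
Only times $s\le1$ and $t\ge1+x$ occur in it. Fix a small $\alpha>0$. For $\lambda\to0$ consider all $|x|\le\lambda$, and put
\[
r=\lambda^{1-\alpha},\qquad\eta=\sqrt r\,\ln(1/\lambda).
\]
Cut the path into a central window $[1-r,\,1+x+r]$ and two outer pieces, each of duration $1-r$. Denote the displacements of the outer pieces by $Q_1=W(1-r)$ and $Q_2=W(2+x)-W(1+x+r)$. Except with a probability smaller than any power of $\lambda$, the path varies by less than $\eta/2$ in the window, in $[0,r]$, and in $[2+x-r,\,2+x]$. Up to this negligible error, ${\rm Prob}(\mathcal E)$ is the sum of the following three contributions.

(i) $Q_1>\eta$. An inequality with $t<1+x+r$ has $s<r$, and holds automatically because $W(t)>\eta/2>W(s)$. We may drop all such inequalities. The remaining ones are
\[
W(1)+\xi+\big[W(1+x+t')-W(1+x+r)\big]>W(s),\qquad r\le t'\le1,\quad0\le s\le t',
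\]
where $\xi=W(1+x+r)-W(1)$. The path on $[0,1]$, the process in square brackets and $\xi$ are independent, and only the distribution of $\xi$ depends on $x$. This contribution is therefore the average of an $x$-independent function of $\xi$, with values in $[0,1]$, over a centred Gaussian of variance $r+x$.

(ii) $Q_1\le\eta<Q_2$. An inequality with $s>1-r$ has $t>2+x-r$, and again holds automatically. The remaining inequalities, and the conditions on $Q_1$ and $Q_2$, involve only the path on $[0,1-r]$, the increments on $[1+x,\,2+x]$, and $\xi=W(1+x)-W(1-r)$. The variance of $\xi$ is again $r+x$, so this contribution has the same form as the first.

(iii) $Q_1\le\eta$ and $Q_2\le\eta$. On $\mathcal E$ we have $W(s)<W(2+x)<3\eta$ for all $s\le1-r$, and also $Q_1>W(1+x)-\eta/2>-\eta$. The first outer piece must therefore stay below $3\eta$ and end in $[-\eta,\eta]$. Let $\varphi_v$ denote the centred Gaussian density of variance $v$. By the reflection principle, this requirement has probability
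\[
\int_{-\eta}^{\eta}d\xi\,\big[\varphi_{1-r}(\xi)-\varphi_{1-r}(6\eta-\xi)\big]=O(\eta^3).
\]
The reversal $W(s)\to W(2+x)-W(2+x-s)$ preserves $\mathcal E$ and exchanges the outer pieces, so the reversed second piece must satisfy the same requirement. The two pieces are independent, and this contribution is $O(\eta^6)$.

Altogether, uniformly for $|x|\le\lambda$,
\begin{equation}\label{smooth}
{\rm Prob}(\mathcal E)=\int d\xi\,f_\lambda(\xi)\,\varphi_{r+x}(\xi)+O(\lambda^{3-4\alpha}),
\end{equation}
where $0\le f_\lambda\le2$ does not depend on $x$. By scaling, $\int d\xi\,|\partial_v^n\varphi_v|$ is proportional to $v^{-n}$, so the $n$th derivative of the integral with respect to $x$ is $O(r^{-n})$. Fix an integer $n\ge3/\alpha$, so that $(\lambda/r)^n\le\lambda^3$. Taylor's theorem gives a polynomial $\Pi_\lambda(x)$, of degree less than $n$, which differs from ${\rm Prob}(\mathcal E)$ by $O(\lambda^{3-4\alpha})$ on $[-\lambda,\lambda]$. On the other hand, integration of Eq.~(\ref{right}) gives a fixed quadratic polynomial $\Pi(x)$ which differs from ${\rm Prob}(\mathcal E)$ by $O(\lambda^3\ln(1/\lambda))$ on $[0,\lambda]$. Thus $\Pi_\lambda-\Pi=O(\lambda^{3-4\alpha})$ on $[0,\lambda]$. For polynomials of degree less than $n$, the maximum modulus on $[-\lambda,\lambda]$ is at most a constant, depending only on $n$, times that on $[0,\lambda]$. Choosing $\lambda=|x|$, we conclude that
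\begin{equation}
{\rm Prob}(\mathcal E)=\Pi(x)+O(|x|^{3-4\alpha})
\end{equation}
for {\it both} signs of $x$.

Since $x$ is a smooth function of $T=1/\ell$, this means that $U(2+\tau)=U_0+U_1\tau+\frac12U_2\tau^2+O(|\tau|^{3-4\alpha})$, with the same coefficients on both sides. For $\tau>0$, Eq.~(\ref{trap}) with $\delta=\tau^{3/2}$ yields $U'(2+\tau)=U_1+U_2\tau+O(\tau^{3/2-4\alpha})$. The value and the slope of $p(\ell,0)$ from below therefore equal those in Eq.~(\ref{right}). As $\alpha$ is arbitrarily small, Eq.~(\ref{nokink}) follows, and (b) is proved.

Property (c) follows from a transfer operator. Let $\Omega$ be the set of ascending paths of duration 2 which start at the origin, equipped with Wiener measure. For $f\in L^2(\Omega)$ and $\zeta\in\Omega$, continue $\zeta$ by an independent Brownian path of duration $t$. Let $\zeta_t$ be the last two time units of the result, shifted to the origin, and define
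\[
(\mathcal T_tf)(\zeta)=\big\langle f(\zeta_t)\,\mathbf 1\{\text{the continued path is ascending}\}\big\rangle .
\]
Only segments of length at most 2 need to be checked, so $\mathcal T_{t+t'}=\mathcal T_t\mathcal T_{t'}$. Jensen's inequality and the stationarity of the increments give $\|\mathcal T_t\|\le1$. In terms of the scalar product, $U(2+t)=(1,\mathcal T_t1)$.

The operator $\mathcal T_4$ has a kernel: the probability that $\zeta$, a Brownian piece of duration 2, and $\zeta'$ join into an ascending path. The kernel is bounded, so $\mathcal T_4$ is compact. It is also strictly positive. To see this, note that by continuity $\zeta(2)>\zeta(s)$ for all $s\le1+\delta$, with some $\delta>0$. If the middle piece is a rising straight line, no inequality can fail during its first $\delta$ units of time. If the line is steep enough, it lies above all of $\zeta$ afterwards. The reversed argument applies to $\zeta'$. Hence the admissible middle pieces form a nonempty set. This set is open in the uniform norm, and so has positive Wiener measure.

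We now use Jentzsch's theorem \cite{Sch}: for a compact integral operator on $L^2$ with a strictly positive kernel, the spectral radius is a positive, algebraically simple eigenvalue with positive right and left eigenfunctions, and all other eigenvalues are smaller in modulus. Write this eigenvalue of $\mathcal T_4$ as $e^{-4B}$, and the eigenfunctions as $\psi$ and $\tilde\psi$, with $(\tilde\psi,\psi)=1$. Then $e^{4Bn}\mathcal T_4^n1$ converges exponentially fast to $(\tilde\psi,1)\psi$. Every $\mathcal T_t$ commutes with $\mathcal T_4$, so it multiplies $\psi$ by a number in $[0,1]$. This number is multiplicative in $t$, and must equal $e^{-Bt}$. Writing $T-2=4n+t$ with $0\le t<4$, we obtain, for some $\sigma>0$,
\begin{equation}
2U(T)=Ce^{-BT}\big[1+O(e^{-2\sigma T})\big],\qquad C=2e^{2B}(1,\psi)(\tilde\psi,1)>0 .
\end{equation}
Here $B>0$, because $U(n)\le2^{-n}$ for integer $n$, as noted in Ref.~\cite{EK97}. Finally, Eq.~(\ref{trap}) with $\delta=e^{-\sigma T}$ gives $-2U'(T)=BCe^{-BT}[1+O(e^{-\sigma T})]$, which is Eq.~(\ref{ess}).

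We have not obtained a closed form for the density at $\ell<\frac12$, or for the constants $B$ and $C$. The estimate in case (iii) uses the neutrality of the segments, so it does not decide whether the slope jumps at $\ell=\frac12$ when $q\ne0$. Also, our results concern the limit law (\ref{H}); a local limit theorem for the individual probabilities $P_N(L,Q)$ would need a separate argument.

In conclusion, the distribution of the longest segment of given charge is exactly solvable for segments that cover more than half of the sequence. The amplitude of its divergence, previously estimated to lie just above unity, is $e^{2G/\pi}/\sqrt\pi$. For the longest loop, the apparent kink at $\ell=\frac12$ is a weaker, logarithmic singularity, and the essential singularity at $\ell=0$ is governed by a single isolated eigenvalue.

\end{document}
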